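\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\BB{\mathbb{B}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\W{{\mathcal W}}
\def\Bcal{{\mathcal B}}
\def\En{{\mathcal E}}
\def\E{{\mathfrak E}}
\def\HH{{\rm H}}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\pt{\partial_t}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Navier--Stokes equations with hereditary viscosity]
{Global regularity and exponential attractors\\ for the 2D Navier--Stokes equations\\ with purely hereditary viscosity}
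\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integrodifferential system
$$\pt u+(u\cdot\nabla)u-\int_0^\infty k(s)\Delta u(t-s)\d s+\nabla p=f,\qquad \dive u=0,$$
on the two-dimensional torus. There is no Newtonian viscosity, no Voigt regularization and no Ekman friction. The kernel $k$ is convex, exponentially decaying and unbounded at the origin. Every power singularity $s^{-\alpha}$ with $0<\alpha<1$ is allowed, and so is $|\log s|^{\beta}$ with $\beta>2$. We prove, with no smallness assumption, that solutions of finite enstrophy are global and unique, and that they keep the spatial regularity of the data. For forces of any size, the solution semigroup on the past history space has a regular exponential attractor of finite fractal dimension.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In a polymeric liquid the stress relaxes gradually after a deformation, so the viscous force depends on the past rates of strain (see \cite{DE,RHN}). If the liquid has no Newtonian component, the simplest model for the velocity $u$ and the pressure $p$ is the Navier--Stokes system with {\it hereditary viscosity}
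\begin{equation}
\label{NS}
\pt u+(u\cdot\nabla)u-\int_0^\infty k(s)\Delta u(t-s)\d s+\nabla p=f,\qquad \dive u=0.
\end{equation}
We take it for $t>0$ on the torus $\TT^2=(\R/2\pi\mathbb Z)^2$, the values of $u$ for $t\le0$ being prescribed. The velocity and the time-independent force $f$ have zero mean. The kernel is
$$k(s)=\int_s^\infty\mu(y)\d y,\qquad\text{with}\qquad \nu=\int_0^\infty k(s)\d s<\infty,$$
where $\mu$ is positive and locally absolutely continuous on $\R^+=(0,\infty)$. We make two assumptions throughout. The first is the Dafermos condition: for some $\delta>0$,
\begin{equation}
\label{K1}
\mu'(s)+\delta\mu(s)\le0\quad\text{for a.e. }s>0.
\end{equation}
The second asks $k$ to be singular at the origin. Setting
$$m(s)=\int_0^s k(y)\d y,\qquad b(s)=-\int_0^s y^2\mu'(y)\d y,$$
we require that
\begin{equation}
\label{K2}
\lim_{s\to0}\frac{b(s)}{\sqrt{s\,m(s)}}=\infty.
\end{equation}

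If $-\mu'(s)$ is comparable to $s^{-2-\alpha}$ near zero, with $0<\alpha<1$, then $k(s)$ is comparable to $s^{-\alpha}$ and the quotient in \eqref{K2} to $s^{-\alpha/2}$. Hence both assumptions hold for the tempered fractional kernels $s^{-\alpha}\e^{-s}$, and for the relaxation moduli of the Rouse and Zimm theories,
$$k(s)=\sum_{n\ge1}\e^{-n^2s}\qquad\text{and}\qquad k(s)=\sum_{n\ge1}\e^{-n^{3/2}s}.$$
Much weaker singularities are admitted as well. If $-\mu'(s)$ is comparable to $s^{-2}|\log s|^{\beta-1}$ with $\beta>0$, then $k(s)$ is comparable to $|\log s|^\beta$, and \eqref{K2} holds exactly when $\beta>2$.

Replacing $k$ by $\nu$ times the Dirac mass gives the usual Navier--Stokes equations. In two dimensions their solutions are regular for all time and their asymptotic dynamics is finite-dimensional \cite{TEM,EFNT}. We ask whether these two facts survive when the whole viscosity is delayed. The second one is best expressed through {\it exponential attractors} \cite{EFNT}. For a semigroup $S(t)$ on a Banach space $\H$, this name is given to a compact set $\E\subset\H$ such that
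\begin{itemize}
\item[$\bullet$] $S(t)\E\subset\E$ for every $t\ge0$;
\smallskip
\item[$\bullet$] the fractal dimension $\limsup_{\eps\to0}\log N_\eps/\log(1/\eps)$ is finite, $N_\eps$ being the least cardinality of a cover of $\E$ by balls of radius $\eps$;
\smallskip
\item[$\bullet$] $\E$ is {\it exponentially attracting}: for some $\varkappa>0$ and some nondecreasing function $Q$,
$$\dist_\H(S(t)z,\E)\le Q(\|z\|_\H)\e^{-\varkappa t},\quad\forall z\in\H,\ t\ge0.$$
\end{itemize}

\smallskip
The known results on \eqref{NS} are local in time or need a small parameter. Local solvability was established by Barbu and Sritharan \cite{BS}. For an exponential kernel, \eqref{NS} is the hyperbolic Navier--Stokes system of Racke and Saal \cite{RS}, who obtained global solutions for small data. Coulaud, Hachicha and Raugel \cite{CHR} allowed large data in the plane, provided that the relaxation time is small in terms of the data. For kernels of power type, local solutions, and global ones for small data, have been constructed by fixed point methods \cite{AV,ASV,ACD}. Attractors are available when other terms are added to the equation: a Newtonian viscosity in \cite{GGP}, a Newtonian viscosity and a Voigt term in \cite{GT}, a Voigt term and an Ekman friction in \cite{DGPT}. For \eqref{NS} itself we know of no regularity theorem for arbitrary data and a fixed kernel, and of no result on absorbing sets.

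We answer both questions in the affirmative under \eqref{K1}--\eqref{K2}; see Theorems~\ref{WP} and~\ref{MAIN}. The regularity theorem also covers the pure power kernels $s^{-\alpha}$ for all $0<\alpha<1$ (Corollary~\ref{POWER}).

The main obstacle is that the memory damps only time integrals of the velocity. A rapidly oscillating flow dissipates little, and the nonlinearity makes large flows oscillate rapidly. Our basic tool is an inequality for a single Fourier mode, containing a free time scale (Lemma~\ref{MODE}). One choice of the scale shows that the memory gains slightly more than half a derivative, which is what the transport term consumes. A second choice, tuned to the size of the solution, yields an absorbing set.

The attractor is then built following the idea of Danese, Geredeli and Pata \cite{DGP}. The difference of two trajectories is split into a decaying part and a part that is smoother in space only. The compactness still missing in the memory variable is recovered from the transport equation satisfied by the history. Their theorem assumes $\mu\in L^1(\R^+)$, which \eqref{K2} excludes, so we prove a version for singular kernels.

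\subsection*{Outline of the paper}
In Sec.\ \ref{SecTr} and Sec.\ \ref{SecFS} we rewrite \eqref{NS} in the past history framework and define weak solutions. Sec.\ \ref{SecAbs} contains the abstract criterion for exponential attractors. The main results are stated in Sec.\ \ref{SecMain}. The linear estimates behind them occupy Sec.\ \ref{SecHid} and Sec.\ \ref{SecDrift}, and the proofs are completed in Sec.\ \ref{SecWP} and Sec.\ \ref{SecLast}.

\section{The Transformed Equation}
\label{SecTr}

\subsection{The vorticity formulation}
Let $A=-\Delta$, $\omega=\curl u$ and $g=\curl f$. A divergence-free field of zero mean is determined by its curl through the Biot--Savart law, and \eqref{NS} is equivalent to
$$\pt\omega+u\cdot\nabla\omega+\int_0^\infty k(s)A\omega(t-s)\d s=g.$$
From now on, $u$ denotes the velocity associated with $\omega$, except in Sec.\ \ref{SecDrift} and in \eqref{TRI}, where it is a given field.

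\subsection{The past history framework}
Following Dafermos \cite{DAF}, we take as a second unknown $\eta^t(s)=\int_0^s\omega(t-y)\d y$. Since $k'=-\mu$, we arrive at
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle\pt\omega+u\cdot\nabla\omega+A\int_0^\infty\mu(s)\eta(s)\d s=g,\\
\noalign{\vskip1mm}
\pt\eta=-\partial_s\eta+\omega,\qquad\eta^t(0)=0,
\end{cases}
\end{equation}
with initial data $\omega_0=\omega(0)$ and $\eta_0(s)=\int_0^s\omega(-y)\d y$. The second equation will always be understood in the integrated form
\begin{equation}
\label{REP}
\eta^t(s)=\eta_0(s-t)+\int_0^{\min\{t,s\}}\omega(t-y)\d y,
\end{equation}
where $\eta_0$ is extended by zero to negative arguments.

\section{Functional Setting and Notation}
\label{SecFS}

\subsection{Notation}
The closed ball of radius $r$ about the origin of a space $X$ is $\BB_X(r)$. The letter $Q$ stands for nondecreasing functions on $[0,\infty)$, and $q$ for nonincreasing functions vanishing at infinity. These functions and the constants $C$ may change from line to line, and may depend on the kernel.

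\subsection{Geometric spaces}
We write $v_j$ for the Fourier coefficients of $v$ in the orthonormal basis $(2\pi)^{-1}\e^{ij\cdot x}$. The index $j$ always ranges over $\mathbb Z^2\setminus\{0\}$, and $P_N$ is the projection on the modes $|j|\le N$. For $\sigma\in\R$, let $\HH^\sigma$ be the space of real distributions of zero mean with finite norm
$$\|v\|_\sigma^2=\sum_j|j|^{2\sigma}|v_j|^2,$$
and let $\l\cdot,\cdot\r_\sigma$ be its inner product. We drop the index $\sigma=0$, and we use the same notation for vector fields. Thus $\|u\|_{\sigma+1}=\|\omega\|_\sigma$. We also need the slightly weaker norms
$$\|v\|_{\sigma,*}^2=\sum_j|j|^{2\sigma}\ell_j^{-2}|v_j|^2,\qquad\ell_j=\log(\e+|j|).$$
If $\dive u=0$, then $u\cdot\nabla v=\dive(uv)$. The embeddings $H^{1/2}\subset L^4$ and $L^{4/3}\subset H^{-1/2}$ give
\begin{equation}
\label{TRI}
\begin{aligned}
\|u\cdot\nabla v\|_{-3/2}&\le C\|u\|_{1/2}\|v\|,\\
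\|u\cdot\nabla v\|_{-1/2}&\le C\|u\|_{1/2}\|v\|_1,\\
\|u\cdot\nabla v\|&\le C\|u\|_{1/2}\|v\|_{3/2}.
\end{aligned}
\end{equation}

\subsection{Memory spaces}
Let $L^2_\mu$ be the $L^2$ space of the measure $\mu(s)\d s$ on $\R^+$. We set
$$\M^\sigma=L^2_\mu(\R^+;\HH^{\sigma+1}),\qquad\H^\sigma=\HH^\sigma\times\M^\sigma,$$
with the natural Hilbert norms. The phase space is $\H^0$. Observe that $\int_0^\infty s\mu(s)\d s=\nu$. Together with \eqref{K1} and the monotonicity of $\mu$, this implies
\begin{equation}
\label{MOM}
\int_0^\infty s^2\mu(s)\d s<\infty,\qquad\lim_{s\to0}s^2\mu(s)=0.
\end{equation}

\subsection{Weak solutions}
We first consider the linear problem
\begin{equation}
\label{LIN}
\pt v+A\int_0^\infty\mu(s)\eta(s)\d s=F,\qquad\pt\eta=-\partial_s\eta+v,
\end{equation}
with initial datum in some $\H^\sigma$ and $F$ in some $L^2(0,T;\HH^{\sigma'})$. It is solved mode by mode, with $\eta$ given by \eqref{REP} in terms of $v$. We have
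\begin{equation}
\label{VOLT}
\int_0^\infty\mu(s)\eta_j^t(s)\d s=\int_0^tk(y)v_j(t-y)\d y+h_j(t),
\end{equation}
where
\begin{equation}
\label{ACCA}
h_j(t)=\int_0^\infty\mu(t+s)\eta_{0j}(s)\d s,\qquad|h_j(t)|^2\le k(t)\|\eta_{0j}\|_{L^2_\mu}^2.
\end{equation}
So $h_j\in L^2(\R^+)$, and each $v_j$ is the unique solution in $H^1(0,T)$ of a linear Volterra equation. Define the energy and the dissipation of the mode $j$ as
$$e_j=|v_j|^2+|j|^2\int_0^\infty\mu(s)|\eta_j(s)|^2\d s,\qquad
d_j=-|j|^2\int_0^\infty\mu'(s)|\eta_j(s)|^2\d s.$$

\begin{lemma}
\label{ENERGY}
The map $t\mapsto\eta_j^t$ is continuous with values in $L^2_\mu$, and
\begin{equation}
\label{EJ}
e_j(t)+\int_0^td_j=e_j(0)+2\re\int_0^tF_j\overline{v_j}.
\end{equation}
\end{lemma}

\begin{proof}
Right translations are contractions of $L^2_\mu$. They are strongly continuous, by density of $C_c(\R^+)$. The integral term in \eqref{REP} is bounded by $Cs$, so it is continuous by \eqref{MOM} and dominated convergence.

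Along the lines $s-t={\rm const}$, the derivative of $\mu|\eta_j|^2$ equals $\mu'|\eta_j|^2+2\mu\re(v_j\overline{\eta_j})$. On the lines issuing from $s=0$, the initial value of $\mu|\eta_j|^2$ is zero by \eqref{MOM}. We integrate along each line and then over all lines. This is legitimate because $\mu'\le0$ and $\int_0^\infty\mu|\eta_j^t|\,\d s\le C(1+\sqrt{k(t)})$. The equation for $v_j$ then gives \eqref{EJ}.
\end{proof}

For a solution $z=(v,\eta)$ on $[0,T]$ we put
$$E_\sigma=\sum_j|j|^{2\sigma}e_j=\|z\|_{\H^\sigma}^2,\qquad D_\sigma=\sum_j|j|^{2\sigma}d_j,$$
and
$$\En_\sigma=E_\sigma(0)+E_\sigma(T)+\int_0^TD_\sigma.$$
By \eqref{K1},
\begin{equation}
\label{DAFD}
D_\sigma\ge\delta\|\eta\|_{\M^\sigma}^2.
\end{equation}

\begin{definition}
A {\it weak solution} of \eqref{SYS} on $[0,T]$ is a pair $(\omega,\eta)$, with $\omega\in L^\infty(0,T;\HH)$, that solves \eqref{LIN} with $F=g-u\cdot\nabla\omega$.
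\end{definition}

No energy inequality is required. The definition makes sense by \eqref{TRI}.

\section{Exponential Attractors: Singular Kernels}
\label{SecAbs}

\subsection{Statement of the theorem}
The following criterion adapts \cite[Theorem 5.1]{DGP} to a kernel $\mu$ that is not summable. Condition \eqref{K2} plays no role in it.

\begin{theorem}
\label{ABS}
Let $S(t)z=(\omega(t),\eta^t)$ be a semigroup on $\H^0$ whose trajectories are continuous and obey \eqref{REP}. Assume the following.
\begin{enumerate}
\item[{\bf (i)}] There is $R_1$ such that, for each $r$ and some $q_r$,
$$\|S(t)z\|_{\H^1}\le q_r(t)+R_1,\quad\forall z\in\BB_{\H^1}(r).$$
\item[{\bf (ii)}] Some ball $\BB_{\H^1}(r_1)$ is exponentially attracting in $\H^0$.
\smallskip
\item[{\bf (iii)}] If $z_1\in\BB_{\H^0}(r)$ and $z_2\in\BB_{\H^1}(r)$, then
$$\|S(t)z_1-S(t)z_2\|_{\H^0}\le Q(r)\e^{Q(r)t}\|z_1-z_2\|_{\H^0}.$$
\item[{\bf (iv)}] If $z\in\BB_{\H^1}(r)$, then $\|\pt\omega\|_{L^2(0,T;\HH^{-2})}\le Q(r+T)$.
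\smallskip
\item[{\bf (v)}] If $z_1,z_2\in\BB_{\H^1}(r)$, then $S(t)z_1-S(t)z_2=L(t)+K(t)$, where
\begin{align*}
\|L(t)\|_{\H^0}&\le q_r(t)\|z_1-z_2\|_{\H^0},\\
\|K(t)\|_{\H^{1/2}}&\le Q(r+t)\|z_1-z_2\|_{\H^0},
\end{align*}
and the two components of $K$ are related by \eqref{REP} with zero initial history.
\end{enumerate}
Then $S(t)$ has an exponential attractor in $\H^0$, which is bounded in $\H^1$.
\end{theorem}

\subsection{Proof of Theorem \ref{ABS}}
Spatial regularity alone does not give compactness in $\M^0$. As in \cite{DGP,PZ}, we add some control in the variable $s$. If $\eta$ agrees a.e.\ with a Lipschitz function $[0,\infty)\to\HH$ vanishing at $0$, let $[\eta]$ be its Lipschitz constant. Otherwise let $[\eta]=\infty$. Formula \eqref{REP} gives
\begin{equation}
\label{LIP}
[\eta^t]\le\max\Big\{[\eta_0],\ \sup_{0\le\tau\le t}\|\omega(\tau)\|\Big\}.
\end{equation}
Let $\W$ be the space of all $z=(\omega,\eta)$ with $\|z\|_\W=\|z\|_{\H^{1/2}}+[\eta]<\infty$.

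\begin{lemma}
\label{COMP}
The embedding $\W\subset\H^0$ is compact. For all $\rho,\rho'>0$, the set
$$\BB=\{z:\ \|z\|_{\H^1}\le\rho,\ [\eta]\le\rho'\}$$
is compact in $\H^0$.
\end{lemma}

\begin{proof}
On a bounded subset of $\W$, the modes $|j|>N$ contribute $O(N^{-1/2})$ to the $\H^0$ norm. For fixed $j$, the functions $\eta_j$ are equi-Lipschitz and bounded by $Cs$. They form a precompact subset of $L^2_\mu$, by the Arzel\`a--Ascoli theorem and \eqref{MOM}. This proves the first claim. The two constraints defining $\BB$ pass to limits in $\H^0$, by Fatou's lemma and a.e.\ convergence of a subsequence. Hence $\BB$ is closed.
\end{proof}

The next lemma is the transitivity of exponential attraction of \cite{FGMZ}. We check that the one-sided estimate (iii) is enough for it.

\begin{lemma}
\label{TRANS}
Let $\Bcal_1$ be bounded in $\H^1$ and exponentially attracting. If
$$\dist_{\H^0}(S(t)z,\Bcal_2)\le C\e^{-\varkappa_2t},\quad\forall z\in\Bcal_1,$$
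for some $\varkappa_2>0$, then $\Bcal_2$ is exponentially attracting.
\end{lemma}

\begin{proof}
Let $\|z\|_{\H^0}\le r$ and $\theta\in(0,1)$. Pick $z'\in\Bcal_1$ within distance $Q(r)\e^{-\varkappa_1(1-\theta)t}$ of $S((1-\theta)t)z$, where $\varkappa_1$ is the rate of attraction of $\Bcal_1$. When this quantity is at most $1$, point (iii) applies with a radius independent of $r$. Thus
$$\dist_{\H^0}(S(t)z,\Bcal_2)\le C\e^{C\theta t}Q(r)\e^{-\varkappa_1(1-\theta)t}+C\e^{-\varkappa_2\theta t}.$$
Fix $\theta$ so small that $C\theta<\varkappa_1(1-\theta)$. The remaining times form an interval whose length is bounded in terms of $r$. On that interval the distance is at most $Q(r)$, since $\Bcal_1$ is bounded and exponentially attracting.
\end{proof}

By (i), the trajectories issuing from $\BB_{\H^1}(r_1)$ stay in some ball $\BB_{\H^1}(\rho_1)$. Define $\BB$ with
$$\rho=\max\{\rho_1+r_1,R_1+1\},\qquad\rho'=\max\{\rho,q_\rho(0)+R_1\}.$$
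Let $z\in\BB_{\H^1}(r_1)$. By \eqref{K1}, the $\M^1$ norm of $\eta_0(\cdot-t)$ is at most $r_1\e^{-\delta t/2}$. By \eqref{LIP} with zero initial history, $S(t)z-(0,\eta_0(\cdot-t))$ belongs to $\BB$. Then (ii) and Lemma~\ref{TRANS} show that $\BB$ is exponentially attracting.

By (i) and \eqref{LIP}, there is $t^*>0$ such that $S(t)\BB\subset\BB$ for $t\ge t^*$. We increase $t^*$ and use (v) and \eqref{LIP}. For $z_1,z_2\in\BB$, the map ${\sf S}=S(t^*)$ then satisfies ${\sf S}z_1-{\sf S}z_2=L+K$ with
$$\|L\|_{\H^0}\le\tfrac18\|z_1-z_2\|_{\H^0},\qquad\|K\|_\W\le C_0\|z_1-z_2\|_{\H^0}.$$

We now recall the covering argument of \cite{EMZ}. Cover $\BB_\W(C_0)$ by $N_0$ balls of $\H^0$ of radius $1/8$. If $z\in\BB$, then ${\sf S}$ maps the points of $\BB$ within distance $\eps$ of $z$ into $N_0$ balls of radius $\eps/4$. By induction we find sets $V_n\subset{\sf S}^n\BB$, with at most $N_0^n$ elements, such that every point of ${\sf S}^n\BB$ is within $\rho2^{-n}$ of $V_n$. Let $\E_{\rm d}\subset\BB$ be the closure of $\bigcup_{l,n\ge0}{\sf S}^lV_n$. It is compact, ${\sf S}\E_{\rm d}\subset\E_{\rm d}$, and it attracts $\BB$ exponentially under iteration of ${\sf S}$. For each $p$, all but at most $p^2N_0^p$ points of the union lie in ${\sf S}^p\BB$. Hence the fractal dimension of $\E_{\rm d}$ is at most $\log_2N_0$.

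Next, we show that $(t,z)\mapsto S(t)z$ is H\"older continuous on $[t^*,2t^*]\times\BB$. In view of (iii), only the dependence on $t$ is in question. By (iv),
$$\|\omega(t+h)-\omega(t)\|_{-2}\le Ch^{1/2}.$$
Setting $\omega(-y)=\eta_0'(y)$ for $y>0$, we have $\eta^t(s)=\int_{t-s}^t\omega$ with $\|\omega\|\le\rho'$. Therefore
$$\|\eta^{t+h}-\eta^t\|_{\M^{-1}}^2\le C\int_0^\infty\mu(s)\min\{h,s\}^2\d s\le C\nu h.$$
Interpolation with the bound in $\H^1$ gives H\"older continuity in $\H^0$.

It follows that
$$\E=\bigcup_{t^*\le t\le2t^*}S(t)\E_{\rm d}\subset\BB$$
is compact, positively invariant and of finite fractal dimension. By (iii) it attracts $\BB$ exponentially. A second application of Lemma~\ref{TRANS} ends the proof.
\qed

\section{Application to Fluids with Hereditary Viscosity}
\label{SecMain}

\noindent
In the rest of the paper, $g$ is an arbitrary element of $\HH^{1/2}$.

\subsection{Global regularity}

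\begin{theorem}
\label{WP}
For every $z=(\omega_0,\eta_0)\in\H^0$ and every $T>0$, system \eqref{SYS} has exactly one weak solution $S(t)z=(\omega(t),\eta^t)$ on $[0,T]$. It belongs to $C([0,T];\H^0)$, depends continuously on $z$ in this space, and satisfies
\begin{equation}
\label{ENS}
E_0(t)+\int_0^tD_0=E_0(0)+2\int_0^t\l g,\omega\r.
\end{equation}
If $z\in\H^n$ and $g\in\HH^n$ for an integer $n\ge1$, then $S(\cdot)z\in L^\infty(0,T;\H^n)$.
\end{theorem}

In particular, the operators $S(t)$ form a semigroup on $\H^0$. Exponential decay of the kernel is not needed on bounded time intervals, as the next statement shows.

\begin{corollary}
\label{POWER}
Let $0<\alpha<1$ and $c>0$. For every divergence-free $u_0\in\HH^1$, the problem
$$\pt u+(u\cdot\nabla)u-c\int_0^t(t-s)^{-\alpha}\Delta u(s)\d s+\nabla p=f,\qquad\dive u=0,$$
has a unique solution $u\in L^\infty_{\rm loc}([0,\infty);\HH^1)$ with $u(0)=u_0$. If $u_0$ and $f$ are smooth, then $u(t)$ is smooth for all $t>0$.
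\end{corollary}

\begin{proof}
On $[0,T]$ only the values of $k(s)=cs^{-\alpha}$ for $s\le T$ matter. For $s>T$, redefine $k(s)=k(T)\e^{-\alpha(s-T)/T}$. The new kernel satisfies \eqref{K2}, and \eqref{K1} with $\delta=\alpha/T$. Apply Theorem~\ref{WP} with $\eta_0=0$.
\end{proof}

\subsection{Exponential attractors}

\begin{theorem}
\label{MAIN}
The semigroup $S(t)$ has a bounded absorbing set in $\H^0$, and an exponential attractor $\E$ bounded in $\H^1$.
\end{theorem}

A continuous semigroup with a compact attracting set has a global attractor contained in that set \cite{TEM}. So $S(t)$ also has a global attractor of finite fractal dimension.

\subsection{Further remarks}
We comment on the scope of the results.

\smallskip
\noindent{\bf I.}
Define $s_j>0$ by
\begin{equation}
\label{SJ}
|j|^2s_j\,m(s_j)=\tfrac16.
\end{equation}
The damping rate that we prove for the mode $j$ is of order $|j|^2b(s_j)$. Condition \eqref{K2} makes this rate grow faster than $|j|$. For $k(s)$ like $s^{-\alpha}$ it is of order $|j|^{2/(2-\alpha)}$. We do not claim that \eqref{K2} is necessary.

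\smallskip
\noindent{\bf II.}
Bounded kernels, in particular the exponential one, do not satisfy \eqref{K2}, and for them the large data problem is not solved here. Nor do we treat no-slip boundary conditions, for which the balance \eqref{ENS} is unavailable.

\section{The Dissipation Hidden in the Memory}
\label{SecHid}

\subsection{The kernel}
The function $s\,m(s)$ increases continuously from $0$ to $\infty$. So \eqref{SJ} determines $s_j$, and $s_j\to0$ as $|j|\to\infty$. An integration by parts gives
\begin{equation}
\label{BM}
0<b(s)\le2\int_0^sy\mu(y)\d y=2\big(m(s)-sk(s)\big).
\end{equation}

\begin{lemma}
\label{KER}
We have $b(s)/s\to\infty$ as $s\to0$. Moreover,
$$|j|\,b(s_j)\to\infty\qquad\text{and}\qquad|j|\,\ell_js_j\to0\qquad\text{as }|j|\to\infty.$$
\end{lemma}

\begin{proof}
Let $c(s)=\sqrt{m(s)/s}$. By \eqref{BM} and \eqref{K2},
$$-sc'(s)=\frac{m(s)-sk(s)}{2\sqrt{s\,m(s)}}\ge\frac{b(s)}{4\sqrt{s\,m(s)}}\to\infty.$$
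Hence $c(s)/|\log s|\to\infty$ as $s\to0$. Since $b/s=c\,b/\sqrt{sm}$, the first claim follows. The second is immediate from \eqref{SJ} and \eqref{K2}. Finally, \eqref{SJ} reads $|j|s_jc(s_j)=1/\sqrt6$, so $|j|s_j|\log s_j|\to0$. In particular $s_j\le1/|j|$ for large $|j|$, and the third claim follows.
\end{proof}

\subsection{A single mode}
The bounds on the Laplace transform of $k$ used below are of a classical kind \cite{SW,PRU}. The use of a singular kernel as a source of coercivity in nonlinear problems goes back at least to \cite{HR}. The second step of the proof is a familiar device from the theory of passive linear systems.

\begin{lemma}
\label{MODE}
Let $(v,\eta)$ solve \eqref{LIN} on $[0,T]$. For every $j$ and every $s\in(0,s_j]$,
$$\int_0^T|v_j|^2\le\frac{22}{|j|^2b(s)}\Big(e_j(0)+e_j(T)+\int_0^Td_j\Big)+8s^2\int_0^T|F_j|^2.$$
\end{lemma}

\begin{proof}
We omit the index $j$, write $|\cdot|_T$ for the norm of $L^2(0,T)$, and set $a=|j|^2$ and $\gamma=ab(s)$. By \eqref{SJ} and \eqref{BM},
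$$as\,m(s)\le\tfrac16,\qquad\gamma s\le\tfrac13.$$

\smallskip
\noindent{\it Step 1: zero initial datum.}
Extend $F$ by zero for $t>T$, and continue the solution. It is bounded by \eqref{EJ}, and its Laplace transform is
$$\hat v(\lambda)=\frac{\hat F(\lambda)}{\lambda+a\hat k(\lambda)},\qquad\re\lambda>0.$$
Since $k(t)=-\int_t^\infty(y-t)\mu'(y)\d y$, we have
\begin{equation}
\label{REK}
\re\hat k(i\tau)=-\int_0^\infty\frac{1-\cos\tau y}{\tau^2}\,\mu'(y)\d y>0,
\end{equation}
with the value $\nu$ at $\tau=0$. By the minimum principle, $\re\hat k\ge0$ for $\re\lambda\ge0$. Also $|\hat k|\le\nu$ there. Thus $(\lambda+a\hat k)^{-1}$ is bounded in the closed right half-plane. Consequently $v\in L^2(\R^+)$, and the formula for $\hat v$ holds a.e.\ on the imaginary axis, where
$$\re(\hat F\,\overline{\hat v})=a\re\hat k\,|\hat v|^2\ge0.$$

If $|\tau|\le1/s$, we use $1-\cos x\ge x^2/3$ for $|x|\le1$ in \eqref{REK}. This gives $a\re\hat k(i\tau)\ge\gamma/3$. If $|\tau|>1/s$, an integration by parts on $(s,\infty)$ yields
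$$|\hat k(i\tau)|\le m(s)+\frac{2k(s)}{|\tau|}\le3m(s),$$
so that $|i\tau+a\hat k(i\tau)|\ge1/(2s)$. In both cases
$$|\hat v|^2\le\frac3\gamma\re(\hat F\,\overline{\hat v})+4s^2|\hat F|^2.$$
By Plancherel's theorem,
\begin{equation}
\label{REST}
|v|_T^2\le\frac3\gamma\re\int_0^TF\overline v+4s^2|F|_T^2.
\end{equation}
Since $s\le1/(3\gamma)$, it follows that
\begin{equation}
\label{GAIN}
|v|_T\le\frac4\gamma|F|_T.
\end{equation}

\smallskip
\noindent{\it Step 2: zero forcing.}
Let $v^0$ be the solution with the given initial datum and $F=0$. Let $w$ be the solution with zero initial datum and forcing $\Phi=-\gamma v^0/8$. Applying \eqref{EJ} to $v^0+w$, and \eqref{GAIN} to $w$, we get
$$0\le e(0)+2\re\int_0^T\Phi\,\overline{(v^0+w)}\le e(0)-\frac\gamma4|v^0|_T^2+\frac\gamma8|v^0|_T^2.$$
Hence $|v^0|_T^2\le8e(0)/\gamma$.

\smallskip
\noindent{\it Step 3: the general case.}
Write $v=v^0+v^1$, where $v^1$ has zero initial datum and forcing $F$. The quantity $e(T)+\int_0^Td$ is a nonnegative quadratic form of the solution, and it equals $e(0)$ for $v^0$. So \eqref{EJ} for $v^1=v-v^0$ gives
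$$\re\int_0^TF\overline{v^1}\le e(0)+e(T)+\int_0^Td.$$
Insert this into \eqref{REST} for $v^1$, and use $|v|_T^2\le2|v^0|_T^2+2|v^1|_T^2$.
\end{proof}

\subsection{Two choices of the time scale}
In the next two lemmas, $z=(v,\eta)$ solves \eqref{LIN} on $[0,T]$ with right-hand side $F+G$. We fix $M\ge1$. No constant depends on $T$.

\begin{lemma}
\label{HIGH}
Let $z(0)\in\H^\sigma$, $v\in L^2(0,T;\HH^{\sigma+1/2})$ and $F,G\in L^2(0,T;\HH^{\sigma-1/2})$. Suppose that, for a.e.\ $t$,
\begin{equation}
\label{HYP}
\l F,v\r_\sigma\le M\|v\|_{\sigma+1/2}^2,\qquad\|F\|_{\sigma-1/2,*}\le M\|v\|_{\sigma+1/2}.
\end{equation}
Then, with $C=C(M)$,
$$E_\sigma(T)+\int_0^T\big(E_\sigma+\|v\|_{\sigma+1/2}^2\big)\le CE_\sigma(0)+C\int_0^T\big(\|v\|_{\sigma-1}^2+\|G\|_{\sigma-1/2}^2\big).$$
\end{lemma}

\begin{proof}
Put $X=\int_0^T\|v\|_{\sigma+1/2}^2$ and $Y=\int_0^T\|G\|_{\sigma-1/2}^2$. Multiply \eqref{EJ} by $|j|^{2\sigma}$ and sum. The series converge absolutely, and
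\begin{equation}
\label{ESIG}
\En_\sigma=2E_\sigma(0)+2\int_0^T\l F+G,v\r_\sigma\le2E_\sigma(0)+(2M+1)X+Y.
\end{equation}
Given $\eps>0$, Lemma~\ref{KER} provides $N$ such that
$$|j|\,b(s_j)\ge1/\eps\qquad\text{and}\qquad(|j|\,\ell_js_j)^2\le\eps\qquad\text{for }|j|>N.$$
For these modes we use Lemma~\ref{MODE} with $s=s_j$, multiplied by $|j|^{2\sigma+1}$. Estimating the other modes trivially, we obtain
$$X\le22\eps\,\En_\sigma+16\eps(M^2X+Y)+N^3\int_0^T\|v\|_{\sigma-1}^2.$$
For $\eps=\eps(M)$ small, this and \eqref{ESIG} bound $X$ and $\En_\sigma$ as required. It remains to note that $E_\sigma\le\|v\|_{\sigma+1/2}^2+D_\sigma/\delta$ by \eqref{DAFD}.
\end{proof}

The second lemma gains no regularity, but it keeps track of the dependence on $M$.

\begin{lemma}
\label{LOW}
Let $v\in L^2(0,T;\HH)$, and suppose that $\|F\|_{-2}\le M\|v\|$ for a.e.\ $t$. Then
$$\int_0^T\|v\|^2\le Mq(M)\,\En_0+\int_0^T\|G\|_{-2}^2,$$
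where the function $q$ depends only on the kernel and vanishes at infinity.
\end{lemma}

\begin{proof}
Let $\theta=\min\{1/6,1/(6\nu)\}$, and for the mode $j$ choose $s=\theta/(M|j|^2)$. Then $|j|^2s\,m(s)\le\theta\nu\le1/6$, so $s\le s_j$. Moreover,
$$\frac1{|j|^2b(s)}=\frac M\theta\,\frac s{b(s)}\le\frac M\theta\sup_{0<y\le1/M}\frac y{b(y)}.$$
The supremum is finite, and it tends to zero as $M\to\infty$ by Lemma~\ref{KER}. We sum the inequalities of Lemma~\ref{MODE}. The forcing terms contribute at most
$$\frac{16\theta^2}{M^2}\int_0^T\big(M^2\|v\|^2+\|G\|_{-2}^2\big)\le\frac12\int_0^T\big(\|v\|^2+\|G\|_{-2}^2\big),$$
and the claim follows.
\end{proof}

\section{The Linear Equation with Drift}
\label{SecDrift}

\noindent
In this section $u$ is a given divergence-free field with $\|u(t)\|_1\le R$ for a.e.\ $t$, where $R\ge1$. We study
\begin{equation}
\label{LD}
\pt v+u\cdot\nabla v+A\int_0^\infty\mu(s)\eta(s)\d s=G,\qquad\pt\eta=-\partial_s\eta+v.
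\end{equation}
Weak solutions are defined as for \eqref{SYS}, with $v\in L^\infty(0,T;\HH)$.

\subsection{The transport term}

\begin{lemma}
\label{DRIFT}
For $\sigma\in\{-1,0,1\}$ and $v\in\HH^{\sigma+1}$,
$$|\l u\cdot\nabla v,v\r_\sigma|\le CR\|v\|_{\sigma+1/2}^2,\qquad\|u\cdot\nabla v\|_{\sigma-1/2,*}\le CR\|v\|_{\sigma+1/2}.$$
For $\sigma=0$, the first expression vanishes.
\end{lemma}

\begin{proof}
Let $\psi=A^{-1}v$. Integrating by parts and using $\dive u=0$, we find $\l u\cdot\nabla v,v\r=0$ and
$$\l u\cdot\nabla v,v\r_1=\int\partial_lu_i\,\partial_iv\,\partial_lv,\qquad
\l u\cdot\nabla v,v\r_{-1}=-\int\partial_lu_i\,\partial_i\psi\,\partial_l\psi.$$
Here $i,l$ label components and are summed. The first estimate follows from $H^{1/2}\subset L^4$.

For the second one, we claim that
\begin{equation}
\label{PROD}
\|\varphi\chi\|_{1/2,*}\le C\|\varphi\|_1\|\chi\|_{1/2}
\end{equation}
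for $\varphi,\chi$ of zero mean. Treating separately the regions $|n|\le|j|/2$, $|j|/2<|n|\le2|j|$ and $|n|>2|j|$, we get
$$\sum_{n\ne0,j}\frac1{|n|^2|j-n|}\le\frac{C\ell_j}{|j|}.$$
By the Cauchy--Schwarz inequality,
$$\frac{|j|}{\ell_j}\,|(\varphi\chi)_j|^2\le C\sum_{n\ne0,j}|n|^2|\varphi_n|^2\,|j-n|\,|\chi_{j-n}|^2.$$
Summation over $j$ proves \eqref{PROD}. This settles the case $\sigma=1$, and also $\sigma=0$ because $u\cdot\nabla v=\dive(uv)$. For $\sigma=-1$, write
$$u\cdot\nabla v=-\partial_i\partial_l(u_i\partial_l\psi)+\partial_i(\partial_lu_i\,\partial_l\psi).$$
The first term is handled by \eqref{PROD}. The $\HH^{-3/2}$ norm of the second is at most $C\|\nabla u\|\|\nabla\psi\|_{L^4}\le CR\|v\|_{-1/2}$.
\end{proof}

\subsection{Solvability and decay}

\begin{proposition}
\label{LINP}
Let $z_0\in\H^0$ and $G\in L^2(0,T;\HH^{-1/2})$. Then \eqref{LD} has a unique weak solution $z=(v,\eta)$ with $z(0)=z_0$. It belongs to $C([0,T];\H^0)$, and
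\begin{equation}
\label{ENL}
E_0(t)+\int_0^tD_0=E_0(0)+2\int_0^t\l G,v\r.
\end{equation}
For $\sigma\in[0,1]$ and $t\le T$,
\begin{equation}
\label{EST}
E_\sigma(t)+\int_0^t\big(E_\sigma+\|v\|_{\sigma+1/2}^2\big)\le CE_\sigma(0)+C\int_0^t\|G\|_{\sigma-1/2}^2
\end{equation}
whenever the right-hand side is finite. The constant $C$ depends on $R$ but not on $T$.
\end{proposition}

\begin{proof}
Consider the Galerkin approximations, in which $P_N$ is applied to $z_0$, $G$ and $u\cdot\nabla v$. They solve a finite linear Volterra system and satisfy \eqref{ENL}. By Lemma~\ref{DRIFT} and \eqref{TRI}, the term $F=-P_N(u\cdot\nabla v)$ meets the assumptions of Lemma~\ref{HIGH} for $\sigma=0,1$, and those of Lemma~\ref{LOW}, with $M=CR$.

Let $X=\int_0^t\|v\|_{1/2}^2$ and $Y=\int_0^t\|G\|_{-1/2}^2$. Lemma~\ref{LOW} and \eqref{ENL} give
$$\int_0^t\|v\|^2\le C\big(E_0(0)+\sqrt{XY}+Y\big).$$
We insert this in Lemma~\ref{HIGH} with $\sigma=0$, and absorb $\sqrt{XY}$ by Young's inequality. This proves \eqref{EST} for $\sigma=0$. Lemma~\ref{HIGH} with $\sigma=1$ then proves it for $\sigma=1$. Both bounds are uniform in $N$.

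Each Fourier coefficient of the approximations is bounded in $H^1(0,T)$, by \eqref{TRI}, \eqref{VOLT} and \eqref{ACCA}. Along a subsequence, all coefficients converge uniformly in time. The limit is a weak solution, and it inherits the two bounds by Fatou's lemma.

Let now $z$ be a weak solution with $z_0=0$ and $G=0$. By \eqref{TRI} and Lemma~\ref{DRIFT}, we may apply Lemma~\ref{HIGH} with $\sigma=-1$ and $F=-u\cdot\nabla v$. We obtain $E_{-1}(t)\le C\int_0^tE_{-1}$, so $z=0$. This proves uniqueness. The solution therefore depends linearly on $(z_0,G)$, and \eqref{EST} for $0<\sigma<1$ follows by interpolation.

If $z_0\in\H^1$ and $G\in L^2(0,T;\HH^{1/2})$, then $z$ is bounded in $\H^1$. Each of its modes is continuous in time, so $z\in C([0,T];\H^0)$. Summing \eqref{EJ} gives \eqref{ENL}. Both properties extend to general data by density, using \eqref{EST} and \eqref{ENL} for differences of regular solutions.
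\end{proof}

\begin{corollary}
\label{DECAY}
Let $u$ be defined for all $t\ge0$, and let $G$ be independent of time. There are $C,\varkappa>0$, depending on $R$, such that for $\sigma=0,1$
$$\|z(t)\|_{\H^\sigma}\le C\e^{-\varkappa t}\|z_0\|_{\H^\sigma}+C\|G\|_{\sigma-1/2}.$$
\end{corollary}

\begin{proof}
For $G=0$ we use Datko's argument \cite{DAT}. Estimate \eqref{EST} holds from any initial time. Hence
$$(t-\tau)E_\sigma(t)\le C\int_\tau^tE_\sigma\le C^2E_\sigma(\tau),\qquad t\ge\tau.$$
So $E_\sigma$ is halved over every interval of length $2C^2$, and it decays exponentially.

For $z_0=0$, write $G$ as the sum of its restrictions to the time intervals $[n,n+1)$. The solution generated by the $n$th piece vanishes up to time $n$. It is bounded by $C\|G\|_{\sigma-1/2}$ on $[n,n+1]$, and it decays exponentially afterwards. Summing over $n$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{WP}}
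\label{SecWP}

\subsection{Existence}
The Galerkin approximations $z^N=(\omega^N,\eta^N)$ of \eqref{SYS} solve a finite Volterra system with locally Lipschitz nonlinearity. They satisfy \eqref{ENS}, which implies
\begin{equation}
\label{GROW}
\sqrt{E_0(t)}\le\|z\|_{\H^0}+t\|g\|.
\end{equation}
Hence they are global. As in Proposition~\ref{LINP}, each Fourier coefficient converges uniformly on $[0,T]$ along a subsequence. Thus $\omega^N\to\omega$ weakly-$*$ in $L^\infty(0,T;\HH)$, and $u^N\to u$ in $C([0,T];\HH^{1/2})$. This suffices to pass to the limit in $\dive(u^N\omega^N)$.

Every weak solution of \eqref{SYS} solves \eqref{LD}, with its own velocity as drift and $G=g$. By Proposition~\ref{LINP}, it is continuous in $\H^0$ and satisfies \eqref{ENS}, hence also \eqref{GROW}.

\subsection{Uniqueness}
Let $(\omega_i,\eta_i)$, $i=1,2$, be weak solutions with $\|\omega_i\|\le R$ on $[0,T]$. We denote differences by a bar. The pair $\bar z=(\bar\omega,\bar\eta)$ solves \eqref{LIN} with
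$$F=-u_1\cdot\nabla\bar\omega-\bar u\cdot\nabla\omega_2\in L^\infty(0,T;\HH^{-3/2}).$$
By \eqref{TRI}, we have $\|\bar u\cdot\nabla\omega_2\|_{-3/2}\le CR\|\bar\omega\|_{-1/2}$. Together with Lemma~\ref{DRIFT}, this gives \eqref{HYP} for $\sigma=-1$. Lemma~\ref{HIGH} and Gronwall's lemma yield
\begin{equation}
\label{WEAKLIP}
\|\bar z(t)\|_{\H^{-1}}\le Q(R+T)\|\bar z(0)\|_{\H^{-1}},\qquad t\le T.
\end{equation}

\subsection{Continuous dependence}
Let $z_n\to z$ in $\H^0$. By \eqref{WEAKLIP}, $P_NS(t)z_n\to P_NS(t)z$ uniformly on $[0,T]$ for each $N$. It remains to control the high modes.

Fix $\tilde z\in\H^1$. Solve \eqref{LD} with datum $\tilde z$, force $g$, and the velocity of $S(t)z_n$ as drift. By \eqref{EST}, this solution is bounded in $\H^1$ uniformly in $n$, and its distance from $S(t)z_n$ in $\H^0$ is at most $C\|z_n-\tilde z\|_{\H^0}$. Therefore
$$\limsup_{N\to\infty}\,\limsup_{n\to\infty}\,\sup_{t\le T}\|(I-P_N)S(t)z_n\|_{\H^0}\le C\|z-\tilde z\|_{\H^0}.$$
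The right-hand side can be made arbitrarily small. The same argument applies to $S(t)z$, and the convergence in $C([0,T];\H^0)$ follows.

\subsection{Regularity}
The case $n=1$ is \eqref{EST} with $\sigma=1$. Let $n\ge2$. Each $z^N$ is a Galerkin solution of \eqref{LD} with drift $u^N$. By the proof of Proposition~\ref{LINP}, $\omega^N$ is bounded in $L^2(0,T;\HH^{3/2})$. The classical commutator estimate for the Euler equations (see \cite[Chapter 3]{MB}) gives, omitting the index $N$,
$$|\l u\cdot\nabla\omega,\omega\r_n|\le C\big(\|\nabla u\|_{L^\infty}+\|\omega\|_{L^\infty}\big)\|\omega\|_n^2\le C\|\omega\|_{3/2}\|\omega\|_n^2.$$
Summing \eqref{EJ} with weights $|j|^{2n}$, we get
$$E_n(t)\le E_n(0)+t\|g\|_n^2+C\int_0^t\big(1+\|\omega\|_{3/2}\big)E_n.$$
Gronwall's lemma bounds $z^N$ in $L^\infty(0,T;\H^n)$ uniformly in $N$, and the bound passes to the limit.
\qed

\section{Proof of Theorem \ref{MAIN}}
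\label{SecLast}

\noindent
We first construct the absorbing set, and then verify points (i)--(v) of Theorem~\ref{ABS}. Constants may now depend on $g$.

\subsection{The absorbing set}

\begin{proposition}
\label{ABSORB}
There is $R_0\ge1$ such that, for every $z\in\BB_{\H^0}(r)$,
$$\sup_{t\ge0}\|S(t)z\|_{\H^0}\le Q(r)\qquad\text{and}\qquad\sup_{t\ge2r}\|S(t)z\|_{\H^0}\le R_0.$$
\end{proposition}

\begin{proof}
Let $r\ge1$. We follow the solution up to the time $T=r$. By \eqref{GROW},
\begin{equation}
\label{RR}
\|S(t)z\|_{\H^0}\le R=(1+\|g\|)r,\qquad t\le r.
\end{equation}
Then \eqref{ENS} gives $\En_0\le2r^2+2\|g\|rR\le2R^2$. By \eqref{TRI}, Lemma~\ref{LOW} applies with $F=-u\cdot\nabla\omega$, $G=g$ and $M=CR$. Adding \eqref{DAFD}, we obtain
$$\int_0^rE_0\le2CR^3q(CR)+r\|g\|^2+\frac{2R^2}\delta=:r^3\eps(r),$$
where $\eps(r)\to0$ as $r\to\infty$. By \eqref{ENS}, for every $t\in[0,r]$,
$$E_0(r)\le E_0(t)+2\|g\|\int_0^r\sqrt{E_0}.$$
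We average in $t$ and use the Cauchy--Schwarz inequality:
$$E_0(r)\le r^2\big(\eps(r)+2\|g\|\sqrt{\eps(r)}\big).$$
Consequently there is $r_0\ge1$ such that
$$S(r)\BB_{\H^0}(r)\subset\BB_{\H^0}(r/2),\quad\forall r\ge r_0.$$
By iteration, every trajectory from $\BB_{\H^0}(r)$ enters $\BB_{\H^0}(r_0)$ within the time $r+r/2+\dots\le2r$. From then on, it returns to that ball after each interval of length $r_0$. In view of \eqref{RR}, the claim holds with $R_0=(1+\|g\|)r_0$ and $Q(r)=(1+\|g\|)\max\{r,r_0\}$.
\end{proof}

Below, $C_1$ and $\varkappa$ are the constants of Corollary~\ref{DECAY} for $R=R_0$, and $R_1=C_1\|g\|_{1/2}+1$.

\subsection{Proof of point (i)}
Let $z\in\BB_{\H^1}(r)$. We regard $S(t)z$ as a solution of \eqref{LD}. Its drift is bounded by $Q(r)$, so Corollary~\ref{DECAY} and \eqref{EST} give
\begin{equation}
\label{H1}
\|S(t)z\|_{\H^1}\le Q(r),\qquad\int_0^t\|\omega\|_{3/2}^2\le Q(r)(1+t).
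\end{equation}
For $t\ge2r$ the drift is bounded by $R_0$, whence
$$\|S(t)z\|_{\H^1}\le Q(r)\e^{-\varkappa(t-2r)}+R_1.$$
Together with \eqref{H1}, this proves (i).
\qed

\subsection{Proof of point (ii)}
Let $z\in\BB_{\H^0}(r)$. For $t\ge2r$, write $S(t)z=V(t)+W(t)$, where both terms solve \eqref{LD} with the velocity of $S(t)z$ as drift. We take $G=0$ and $V(2r)=S(2r)z$ for the first, and $G=g$ and $W(2r)=0$ for the second. By Corollary~\ref{DECAY},
$$\|V(t)\|_{\H^0}\le C_1R_0\e^{-\varkappa(t-2r)},\qquad\|W(t)\|_{\H^1}\le R_1.$$
For $t\le2r$ we have $\|S(t)z\|_{\H^0}\le Q(r)$. Thus (ii) holds with $r_1=R_1$.
\qed

\subsection{Proof of point (iii)}
The difference $\bar z(t)=S(t)z_1-S(t)z_2$ solves \eqref{LD} with drift $u_1$ and
\begin{equation}
\label{GDIFF}
G=-\bar u\cdot\nabla\omega_2.
\end{equation}
By \eqref{TRI} and \eqref{H1}, $\|G\|_{-1/2}\le Q(r)\|\bar\omega\|$. Estimate \eqref{EST} with $\sigma=0$ and Gronwall's lemma give (iii).
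\qed

\subsection{Proof of point (iv)}
By \eqref{VOLT} and \eqref{ACCA},
$$\Big\|\int_0^\infty\mu(s)\eta^t(s)\d s\Big\|\le Q(r)\big(1+\sqrt{k(t)}\big).$$
The right-hand side belongs to $L^2(0,T)$. The claim follows from the first equation of \eqref{SYS} and from \eqref{TRI}.
\qed

\subsection{Proof of point (v)}
We split $\bar z=L+K$ into two solutions of \eqref{LD} with drift $u_1$. The first has initial datum $z_1-z_2$ and no forcing. The second has zero initial datum and the forcing \eqref{GDIFF}. Corollary~\ref{DECAY} gives the required decay of $L$. By \eqref{TRI}, point (iii) and \eqref{H1},
$$\int_0^t\|G\|^2\le C\sup_{\tau\le t}\|\bar\omega(\tau)\|^2\int_0^t\|\omega_2\|_{3/2}^2\le Q(r+t)\|z_1-z_2\|_{\H^0}^2.$$
Estimate \eqref{EST} with $\sigma=1/2$ then yields the bound on $K$. The components of $K$ obey \eqref{REP} with zero initial history by construction.

All the assumptions of Theorem~\ref{ABS} are verified, and Theorem~\ref{MAIN} follows.
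\qed

\end{document}
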